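\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{subsection}
\newcommand{\zz}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\fBr}{\widehat{\mathrm{Br}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\vw}{vw}

\title{Counting twisted sheaves and S-duality in positive characteristic}
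\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the S-duality conjecture of Vafa-Witten in every rank $r$ for K3 surfaces in odd characteristic $p$. When $p$ divides $r$, the $\mu_r$-gerbes form a group scheme which is not \'etale, and it has fewer components than in characteristic zero. For a K3 surface of finite height the moduli space of $\PGL_r$-bundles is then nowhere reduced. We calculate its partition function and prove that its multiplicity exactly makes up for the missing gerbes, so that S-duality holds. For a supersingular K3 surface of Artin invariant $\sigma$ we prove that S-duality forces the multiplicity $-p^{\sigma}$. Hence it fails, in every rank divisible by $p$, for every count with positive weights.
\end{abstract}
\maketitle

\section{Introduction}

Jiang \cite{Jiang} defined the Vafa-Witten partition function of a complex surface for the gauge group $\SU(r)/\zz_r$ as a sum, over all $\mu_r$-gerbes, of counts of twisted sheaves. He also wrote down a conditional formula for supersingular K3 surfaces, which raises the question of whether S-duality survives in positive characteristic. The goal of this paper is to answer this for all K3 surfaces in odd characteristic and all ranks. The answer is governed by the formal Brauer group: S-duality holds unless the surface is supersingular and the characteristic divides the rank.

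There are two limitations. We treat only K3 surfaces, and do not settle the conjecture for general surfaces. Also, the contributions of strictly semistable sheaves in characteristic $p$ are defined by specialization from characteristic zero. All the other contributions are Euler characteristics of moduli spaces in characteristic $p$, and our negative result does not use the definition by specialization.

\subsection{S-duality conjecture for complex K3 surfaces}

Let $e(x)=e^{2\pi i x}$, $q=e(\tau)$ and
$$G(\tau)=\eta(\tau)^{-24}=\sum_{n\geq -1}c(n)q^n .$$
The number $c(n)$ is the Euler characteristic of the Hilbert scheme of $n+1$ points on a K3 surface.

The $\mu_r$-gerbes on a complex K3 surface, or 't Hooft fluxes, are classified by $\Lambda_r=\Lambda/r\Lambda$, where $\Lambda$ is the K3 lattice. This group has the quadratic form $Q(w)=w^2/2\in\zz/r$. Each flux $w$ has a generating function $Z_w(\tau)$ of twisted Vafa-Witten invariants in rank $r$, and S-duality \cite[\S 3]{VW} is the identity
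\begin{equation}\label{eqn_S_complex}
Z_w\left(-\frac1\tau\right)=r^{-11}\tau^{-12}\sum_{u\in\Lambda_r}e\left(-\frac{w\cdot u}{r}\right)Z_u(\tau).
\end{equation}
For $w=0$ it exchanges the gauge groups $\SU(r)$ and $\SU(r)/\zz_r$. The function $Z_0$ was calculated by Tanaka-Thomas \cite{TT}. The twisted invariants and S-duality are treated in \cite{Jiang}, \cite{JK} for prime ranks and in \cite{JT} for all ranks.

\subsection{Twisted Vafa-Witten invariants in characteristic $p$}

Let $S$ be a K3 surface over an algebraically closed field $k$ of characteristic $p>2$. Its formal Brauer group has a height $h\in\{1,\dots,10,\infty\}$. If $h=\infty$ then $S$ is supersingular, and has an Artin invariant $\sigma\in\{1,\dots,10\}$. We write $m_p$ for the largest power of $p$ dividing an integer $m$.

The $\mu_r$-gerbes on $S$ in the flat topology are parametrized by a group scheme $\bH$. We call
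$$A=\pi_0(\bH)$$
the {\em group of fluxes}. It carries a nondegenerate quadratic form $Q:A\to\zz/r$. The stable twisted sheaves $E$ with rank $r$, trivial determinant and $\chi(E,E)=-2n$ form a moduli space $\bM(n)\to\bH$, whose locally free locus is a moduli space of $\PGL_r$-bundles. Let $\bM_\alpha(n)$ be the part lying over the component $\alpha\in A$.

The structure of $\bH$ is due to Artin, Mazur and Milne \cite{Artin}, \cite{AM}, \cite{Milne}. The deformations of twisted K3 surfaces in characteristic $p$, including their non-reduced moduli, and the twisted sheaves on them were studied in \cite{BL}, \cite{Bragg}, \cite{BY}. We rely on these works for the geometry. What we add is the calculation of the partition functions and of their modular transformations.

\subsection{S-duality-K3 surfaces of finite height}

Suppose that $h<\infty$ or $p\nmid r$. In the second case the powers $r_p^h$ and $d_p^h$ below are read as $1$. For each flux $\alpha$ we define a series $Z_\alpha(S;\tau)$ in Definition \ref{defn_Z}.

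\begin{thm}\label{thm_main_intro}(Proposition \ref{prop_stable} and Theorem \ref{thm_main})
We have $|A|=r^{22}r_p^{-2h}$, and the following hold.
\begin{enumerate}
\item The space $\bM_\alpha(n)$ has multiplicity $r_p^h$ along each of its components. If the polarization is generic and there are no strictly semistable sheaves, then the coefficient of $q^{n/r}$ in $rZ_\alpha(S;\tau)$ is the Euler characteristic of $\bM_\alpha(n)$ counted with this multiplicity. This applies to all $n$ if $\alpha$ has order $r$.
\item Writing $\alpha/a$ for any element whose multiple by $a$ is $\alpha$, we have
$$Z_\alpha(S;\tau)=\frac1{r^3}\sum_{\substack{ad=r\\ \alpha\in aA}}d\cdot d_p^{\,h}\sum_{b=0}^{d-1}e\left(-\frac{b\,Q(\alpha/a)}{d}\right)G\left(\frac{a\tau+b}{d}\right).$$
\item S-duality holds:
$$Z_\alpha\left(S;-\frac1\tau\right)=|A|^{-\frac12}\tau^{-12}\sum_{\beta\in A}e\left(-\frac{\alpha\cdot\beta}{r}\right)Z_\beta(S;\tau).$$
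\end{enumerate}
\end{thm}

Let $Z(S,\PGL_r;\tau)=r\sum_{\alpha}Z_\alpha(S;\tau)$. In rank $p$ this function determines the height.

\begin{cor}(Corollary \ref{cor_prime})
If $S$ has finite height $h$, then
$$Z(S,\PGL_p;\tau)=\frac1{p^2}G(p\tau)+p^{21-h}G\left(\frac\tau p\right)+p^{10}\sum_{b=1}^{p-1}G\left(\frac{\tau+b}{p}\right).$$
\end{cor}

Setting $h=0$ and multiplying by $q^p$ gives the formula of \cite{Jiang} for complex K3 surfaces.

The proof goes as follows. Lift $S$ to characteristic zero, and let $I\subset\Lambda_r$ consist of the gerbes which specialize to the trivial gerbe. Using moduli of twisted sheaves we show that $I$ is isotropic, and that the gerbes with good reduction are exactly those in $I^\perp$. So $A=I^\perp/I$, and the multiplicity of the moduli space is $|I|$. Summation over the cosets of $I$ is compatible with the Fourier transform.

\subsection{S-duality-supersingular K3 surfaces}

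If $S$ is supersingular and $p\mid r$, the components of $\bH$ are affine lines, and one has to decide how much a line of gerbes should weigh. Its Euler characteristic is $1$, its Behrend weighted Euler characteristic is $-1$, and it contains $p^{2\sigma}$ essentially trivial gerbes. We allow any weight $\mu$. We also allow any contributions from strictly semistable sheaves, except that $\sO_S^{\oplus r}$ should have its usual one.

\begin{thm}(Theorem \ref{thm_weight})
Let $p\mid r$. If a count of twisted sheaves with weight $\mu$ satisfies S-duality, with any constant in place of $|A|^{-1/2}$, then
$$\mu=\begin{cases} r_p^h & \text{if $S$ has finite height $h$};\\ -p^{\sigma} & \text{if $S$ is supersingular}.\end{cases}$$
\end{thm}

Thus the plain sum over gerbes violates S-duality in finite height, and all three natural weights violate it in the supersingular case. The minus sign comes from the difference between the signature $-20$ of a supersingular N\'eron-Severi lattice and the signature $-16$ of $\Lambda$.

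\subsection{Outline}
In \S\ref{sec_gerbes} we describe the group scheme of gerbes and count the liftings of a gerbe. The moduli spaces of twisted sheaves are studied in \S\ref{sec_moduli}. In \S\ref{sec_invariants} we identify the group of fluxes and define the invariants. We prove S-duality for finite height in \S\ref{sec_finite}, and treat supersingular surfaces in \S\ref{sec_super}.

\subsection{Convention}
Throughout, $k$ is algebraically closed of characteristic $p>2$ and $r\geq2$. Cohomology of $\mu_r$ is flat cohomology, and Euler characteristics of spaces are $\ell$-adic. A {\em lifting} of $S$ is a projective family of K3 surfaces $\sS$ with special fibre $S$, over a complete discrete valuation ring $R$ with residue field $k$ and fraction field $K$ of characteristic zero. We freely replace $K$ by a finite extension. By the Lefschetz principle we apply results on complex K3 surfaces to $\sS_{\overline K}$, and identify $H^2(\sS_{\overline K},\mu_r)$ with $\Lambda_r$. For a quadratic form $Q$ we write $x\cdot y=Q(x+y)-Q(x)-Q(y)$.

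\section{Preliminaries on flat gerbes over K3 surfaces}\label{sec_gerbes}

\subsection{The group scheme of gerbes}

For a projective family of K3 surfaces $\pi:\sS\to B$, the flat sheaf $R^2\pi_*\mu_r$ is a group algebraic space of finite presentation over $B$; see \cite{BL}, \cite{Bragg}, \cite{BO}. It is \'etale where $r$ is invertible. For $B=\Spec k$ it is the group scheme $\bH$.

We have $R^1\pi_*\mu_r=0$. By the Leray spectral sequence, the points of $R^2\pi_*\mu_r$ over a strictly henselian local ring $C$ are the elements of $H^2(\sS_C,\mu_r)$. Since $S$ has a $k$-point, the same spectral sequence gives a universal gerbe on $S\times\bH$. The completion of $\bH$ at the origin is the $r$-torsion $\fBr_S[r]$ of the formal Brauer group. We use the following known results.

\begin{thm}\label{thm_flat}
\begin{enumerate}
\item (\cite[IV.1]{AM}, \cite[II.7.2]{Illusie}) If $h<\infty$ or $p\nmid r$, then $\bH$ is finite and
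$$A=H^2(S,\mu_r)\cong\big(\zz/(r/r_p)\big)^{22}\oplus(\zz/r_p)^{22-2h}.$$
\item (\cite[\S4]{Artin}, \cite{Milne}, \cite{MP}) Let $S$ be supersingular. Then $N=\NS(S)$ is an even lattice of signature $(1,21)$ with $N^\vee/N\cong(\zz/p)^{2\sigma}$. If $p\mid r$, the identity component of $\bH$ is $\mathbb G_a$, and the Kummer map $N\to H^2(S,\mu_r)$ induces an isomorphism $N/rN^\vee\cong A$.
\end{enumerate}
\end{thm}

In both cases $A$ has elements of order $r$. In case (1) every element of $A$ is a multiple of an element of order $r$.

\subsection{Lifting gerbes to characteristic zero}

\begin{lem}\label{lem_inj}
For any lifting $\sS$, the restriction $H^2(\sS,\mu_r)\to\Lambda_r$ is injective.
\end{lem}
\begin{proof}
A finite extension of $R$ is a flat cover, so it is injective on points of $R^2\pi_*\mu_r$. Hence we may suppose that a class in the kernel vanishes on $\sS_K$. The scheme $\sS$ is regular and its special fibre is an integral principal divisor. So $\Pic(\sS)=\Pic(\sS_K)$, and $\Br(\sS)\to\Br(\sS_K)$ is injective. The Kummer sequence now shows that the class is zero.
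\end{proof}

We regard $P=H^2(\sS,\mu_r)$ as a subgroup of $\Lambda_r$, and put
$$I=\ker\big(P\to H^2(S,\mu_r)\big).$$

\begin{prop}\label{prop_lift}
Suppose that $h<\infty$ or $p\nmid r$. For $K$ large enough, the map $P\to A$ is surjective and $I\cong(\zz/r_p)^h$.
\end{prop}
\begin{proof}
For $p\nmid r$ this is smooth and proper base change. Let $p\mid r$, and let $\sO_\alpha$ be the completed local ring of $R^2\pi_*\mu_r$ at $\alpha\in\bH(k)$.

The flat cohomology of $\mu_r$ is the \'etale hypercohomology of $\mathbb G_m\xrightarrow{r}\mathbb G_m$. Let $C'\to C$ be a small extension of Artinian local $R$-algebras with kernel $J$. The kernel of the restriction of this complex from $\sS_{C'}$ to $\sS_C$ is
$$J\otimes_k\sO_S\xrightarrow{\ 0\ }J\otimes_k\sO_S .$$
As $H^1(\sO_S)=H^3(\sO_S)=0$, its second and third hypercohomology groups are both $J\otimes H^2(\sO_S)$. So the deformations of $\alpha$ have a one dimensional tangent space and a one dimensional obstruction space. It follows that $\sO_\alpha\cong R[[t]]/(g)$ for one power series $g$.

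By translation in $\bH$, the ring $\sO_\alpha\otimes_Rk$ is the coordinate ring of $\fBr_S[r]$, which has length $r_p^h$. By Weierstrass preparation $\sO_\alpha$ is free of rank $r_p^h$ over $R$. Its generic fibre is \'etale. Therefore $\alpha$ has exactly $r_p^h$ liftings when $K$ is large. Those of $\alpha=0$ are the $r$-torsion points of the formal group $\fBr_{\sS}$ of height $h$, and they form the group $(\zz/r_p)^h$.
\end{proof}

\section{Moduli space of twisted sheaves}\label{sec_moduli}

\subsection{Twisted stability}

Our references for twisted sheaves are \cite{Lieblich} and, when $p\mid r$, \cite[\S4.1]{BL} and \cite{BY}. Let $w\in H^2(S,\mu_r)$. A $w$-twisted torsion free sheaf $F$ has a rational Mukai vector
$$v(F)=(r_F,c_F,s_F),\qquad v(F)^2=c_F^2-2r_Fs_F=-\chi(F,F).$$
Here $rc_F\in\NS(S)$ is the class of the untwisted line bundle $(\det F)^{\otimes r}$, and its image under the Kummer map is $\pm r_Fw$. Since $\Pic(S)=\NS(S)$ is torsion free, we get
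\begin{equation}\label{eqn_order}
c_F=0\quad\Longrightarrow\quad r_F\cdot w=0 .
\end{equation}

We say that $E$ has {\em type $n$} if it has rank $r$, trivial determinant and $v(E)^2=2n$. A polarization $H$ is {\em generic for $n$} if $H\cdot D\neq0$ for all $D\in\NS(S)$ with $0<-D^2\leq 2r^2(n+r^2)$. These walls are locally finite in the ample cone, so generic polarizations exist. Such an $H$ is also generic for all smaller $n$. If $H$ extends to a lifting, then it is generic on $\sS_{\overline K}$, because $\NS(\sS_{\overline K})\subset\NS(S)$.

\begin{lem}\label{lem_stable}
Let $E$ be an $H$-semistable $w$-twisted sheaf of type $n$.
\begin{enumerate}
\item We have $n\geq-r^2$, with equality only if $w=0$ and $E\cong\sO_S^{\oplus r}$.
\item If $H$ is generic for $n$ and $w$ has order $r$, then $E$ is slope stable.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v_i=(r_i,c_i,s_i)$ be the Mukai vectors of the torsion free slope stable factors of $E$. The factors are simple, so $v_i^2\geq-2$ by Serre duality. Also $c_i\cdot H=0$, so $-c_i^2\geq0$, with equality only if $c_i=0$. From $2n=-2r\sum s_i$ we obtain
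$$0\leq\sum_i\frac{-c_i^2}{r_i}=\frac{2n}{r}-\sum_i\frac{v_i^2}{r_i}\leq\frac{2n}{r}+2r .$$
Thus $n\geq-r^2$. In case of equality, $r_i=1$, $c_i=0$ and $v_i^2=-2$ for all $i$. Then $w=0$ by (\ref{eqn_order}), every factor is $\sO_S$, and $E$ is trivial since $H^1(\sO_S)=0$.

The same inequality gives $-(rc_i)^2\leq2r^2(n+r^2)$. For generic $H$ this forces $c_i=0$. If $w$ has order $r$, then (\ref{eqn_order}) gives $r_i=r$.
\end{proof}

\subsection{Moduli spaces in families}

Consider a polarized family of K3 surfaces with a $\mu_r$-gerbe, over a base $B$ of finite type over $k$ or $R$. Twisted sheaves are modules over an Azumaya algebra. So the semistable ones of type $n$ have a projective moduli space over $B$, in which the stable locus is open; see \cite{Lieblich}, \cite{Langer}, \cite[\S4.1]{BL}. Let $M(n)\to B$ be the stable locus. We write $M_w(n)$ for it in the case of one surface and one gerbe $w$. The next fact is well known. We recall the proof to point out that it never divides by the rank.

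\begin{lem}\label{lem_smooth}
The morphism $M(n)\to B$ is smooth.
\end{lem}
\begin{proof}
The obstruction to extending a stable sheaf $E$ over a small extension with kernel $J$ lies in $\Ext^2(E,E)\otimes J$. Its trace is the obstruction to extending $\det E$; see \cite[Theorem 4.5.3]{HL} and \cite[\S4.1]{BL}. As $H^1(\sO)=0$, the determinant is trivial on every Artinian thickening, so this trace vanishes. The trace map $\Ext^2(E,E)\to H^2(\sO)$ is Serre dual to the inclusion of the scalars in $\End(E)$, and so it is an isomorphism in every characteristic.
\end{proof}

\begin{prop}\label{prop_special}
Let $(\sS,H,\widetilde w)$ be a lifting of $(S,H,w)$. If there is no strictly semistable $w$-twisted sheaf of type $n$, then there is no such $\widetilde w$-twisted sheaf on $\sS_{\overline K}$, and
$$\chi(M_w(n))=\chi(M_{\widetilde w}(n)).$$
\end{prop}
\begin{proof}
The strictly semistable locus is proper over $R$ and has empty special fibre, so it is empty. Hence $M(n)$ is smooth and proper over $R$, and its two geometric fibres have the same Betti numbers.
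\end{proof}

\begin{defn}
Let $\bM(n)\to\bH$ be the space $M(n)$ for the universal gerbe on $S\times\bH$, and let $\bM_\alpha(n)$ be its restriction to the component $\alpha\in A$.
\end{defn}

A family of $\PGL_r$-bundles on $S$ determines a family of $\mu_r$-gerbes and a twisted $\SL_r$-bundle, and conversely. So the locally free locus of $\bM(n)$ is the moduli space of stable $\PGL_r$-bundles with its natural scheme structure.

\section{Twisted Vafa-Witten invariants}\label{sec_invariants}

\subsection{The invariants in characteristic zero}

Let $\vw_w(n)$ be the twisted Vafa-Witten invariant of type $n$ of a complex projective K3 surface with flux $w\in\Lambda_r$, for a generic polarization. For every $w$, including $w=0$, we normalize it by the factor $1/r$ which accounts for the automorphism group $\mu_r$. The following is Toda's multiple cover formula \cite{Toda}. It is proved in \cite{MT} for untwisted sheaves and in \cite{JT} for twisted sheaves. The primitive case is Yoshioka's theorem \cite[Theorem 3.16]{Yoshioka}.

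\begin{thm}\label{thm_complex}
We have
$$\vw_w(n)=\frac1r\sum_a\frac1{a^2}\,c\left(\frac n{a^2}\right).$$
The sum is over the positive divisors $a$ of $r$ such that $w\in a\Lambda_r$ and $n/a^2$ is an integer congruent to $Q(w/a)$ modulo $r/a$. If there are no strictly semistable sheaves, then $\vw_w(n)=\chi(M_w(n))/r$.
\end{thm}

The condition on $a$ says that $a$ divides the integral Mukai vector $(r,\xi,s)$, where $\xi\in\Lambda$ lifts $w$ and $n=\xi^2/2-rs$. Put $Z_w(\tau)=\sum_n\vw_w(n)q^{n/r}$. Expressing the congruence as a character sum, we find
\begin{equation}\label{eqn_Zw}
Z_w(\tau)=\frac1{r^3}\sum_{\substack{ad=r\\ w\in a\Lambda_r}}d\sum_{b=0}^{d-1}e\left(-\frac{b\,Q(w/a)}{d}\right)G\left(\frac{a\tau+b}{d}\right).
\end{equation}

We need the known identity (\ref{eqn_S_complex}) for all $w$, including non-algebraic ones, and so we include a proof. It uses the fact, observed in \cite{MNVW}, that (\ref{eqn_Zw}) is a Hecke transform.

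\begin{lem}\label{lem_S}
The functions (\ref{eqn_Zw}) satisfy (\ref{eqn_S_complex}).
\end{lem}
\begin{proof}
Over each $\zz_\ell$ the lattice $\Lambda$ is a sum of eleven hyperbolic planes. So we can write $w=(x,y)$ with $x,y\in(\zz/r)^{11}$ and $Q(w)=\sum x_iy_i$. Let
$$\widehat Z(x,z;\tau)=\sum_y e\Big(\frac{\sum y_iz_i}{r}\Big)Z_{(x,y)}(\tau).$$
In the term $(a,b,d)$ of (\ref{eqn_Zw}), the sum over $y$ equals $d^{11}$ if $x=ax'$ and $z\equiv bx'$ modulo $d$, and vanishes otherwise. The condition says that every row vector $(x_i,z_i)$ lies in the lattice $\zz^2M\supset r\zz^2$, where $M=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$. Hence
$$\widehat Z(x,z;\tau)=\frac1{r^3}\sum_{M:\ (x_i,z_i)\in\zz^2M\ \forall i}(G|M)(\tau),\qquad \big(G|\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\big)(\tau)=(c\tau+d)^{12}G\left(\frac{a\tau+b}{c\tau+d}\right).$$
Here $M$ runs over the integer matrices of determinant $r$ modulo left multiplication by $\SL_2(\zz)$. Right multiplication by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ permutes these classes. Therefore
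$$\tau^{12}\,\widehat Z(x,z;-1/\tau)=\widehat Z(z,-x;\tau).$$
Fourier inversion in $z$ gives (\ref{eqn_S_complex}).
\end{proof}

\subsection{The group of fluxes}

In the rest of this section and in \S\ref{sec_finite} we assume that $h<\infty$ or $p\nmid r$. We only use liftings to which some polarization that is generic for $n=r$ extends. By Deligne \cite{Deligne}, any given polarization extends to some lifting. We take $K$ as large as Proposition \ref{prop_lift} requires.

\begin{prop}\label{prop_perp}
The form $Q$ vanishes on $I$, and $P=I^\perp$. The resulting nondegenerate quadratic form $Q$ on $A=I^\perp/I$ does not depend on the lifting.
\end{prop}
\begin{proof}
Let $P'\subset P$ be the set of elements whose image in $A$ has order $r$. Take $w\in P'$ with image $\alpha$. Then $w$ has order $r$ in $\Lambda_r$, so only $a=1$ occurs in Theorem \ref{thm_complex}. By Lemma \ref{lem_stable} and Proposition \ref{prop_special}, for $0\leq n<r$ we have
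\begin{equation}\label{eqn_detect}
\chi(M_\alpha(n))\neq0\quad\Longleftrightarrow\quad n\equiv Q(w)\mod r .
\end{equation}
The left hand side involves only $\alpha$. So for $u\in I$ we have $Q(w+u)=Q(w)$, that is,
$$w\cdot u+Q(u)=0 .$$
The same holds for $-w$, and therefore $2Q(u)=0$. Also $r_p^2Q(u)=Q(r_pu)=0$. Since $p$ is odd, $Q(u)=0$, and then $w\cdot u=0$.

The set $P'$ is a union of cosets of $I$ and its image generates $A$. So it generates $P$, and $P\subset I^\perp$. By Theorem \ref{thm_flat} and Proposition \ref{prop_lift},
$$|P|\cdot|I|=|A|\cdot r_p^{2h}=r^{22}=|\Lambda_r| .$$
Thus $P=I^\perp$.

It remains to compare two liftings. The form on $A$ is determined by its values on elements $\alpha$ of order $r$, so by (\ref{eqn_detect}) it depends at most on the polarization. It is unchanged if the polarization moves inside its chamber, because $M_\alpha(n)$ is unchanged: by the proof of Lemma \ref{lem_stable}, no sheaf of type $n$ becomes strictly slope semistable there. Let two chambers be given. We may choose polarizations $H_1$, $H_2$ in them, and then a lifting to which both extend \cite[Appendix A]{LO}. Applying (\ref{eqn_detect}) to this lifting with $H_1$ and with $H_2$ shows that the two chambers give the same form.
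\end{proof}

\subsection{Definition of the invariants}

\begin{defn}\label{defn_Z}
For $\alpha\in A$, regarded as a coset of $I$ in $I^\perp$, we define
$$Z_\alpha(S;\tau)=\sum_{w\in\alpha}Z_w(\tau).$$
\end{defn}

In other words, we count the twisted sheaves on all the gerbes which specialize to $\alpha$. Theorem \ref{thm_main} will show that the result is independent of the lifting. In the stable case it is an invariant of the moduli space in characteristic $p$.

\begin{prop}\label{prop_stable}
The space $\bM_\alpha(n)$ has underlying reduced space $M_\alpha(n)$, and has multiplicity $r_p^h$ along each component. Let $H$ be generic for $\max(n,r)$, and suppose that there is no strictly semistable $\alpha$-twisted sheaf of type $n$. Then the coefficient of $q^{n/r}$ in $Z_\alpha(S;\tau)$ is
$$\frac1r\cdot r_p^h\cdot\chi(\bM_\alpha(n)).$$
The assumption on semistable sheaves holds if $\alpha$ has order $r$.
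\end{prop}
\begin{proof}
By Lemma \ref{lem_smooth}, $\bM_\alpha(n)$ is smooth over the component of $\bH$ at $\alpha$, which is an Artinian local scheme of length $r_p^h$. This gives the first statement. Choose a lifting to which $H$ extends. By Proposition \ref{prop_special} and Theorem \ref{thm_complex}, each of the $r_p^h$ elements $w\in\alpha$ has $\vw_w(n)=\chi(M_\alpha(n))/r$. The last statement is Lemma \ref{lem_stable}.
\end{proof}

\begin{rmk}
If $p\mid r$, one cannot attach to a single gerbe an invariant which agrees with the invariants of all its liftings. Indeed the trivial gerbe lifts to every $u\in I$, while $Z_u$ contains the term $q^{-r}$ only for $u=0$. This is why we sum over the liftings.
\end{rmk}

\section{S-duality for K3 surfaces of finite height}\label{sec_finite}

\subsection{Proof of the S-duality formula}

\begin{thm}\label{thm_main}
Suppose that $h<\infty$ or $p\nmid r$. Then for every $\alpha\in A$,
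\begin{equation}\label{eqn_closed}
Z_\alpha(S;\tau)=\frac1{r^3}\sum_{\substack{ad=r\\ \alpha\in aA}}d\cdot d_p^{\,h}\sum_{b=0}^{d-1}e\left(-\frac{b\,Q(\alpha/a)}{d}\right)G\left(\frac{a\tau+b}{d}\right)
\end{equation}
and
\begin{equation}\label{eqn_S_p}
Z_\alpha\left(S;-\frac1\tau\right)=|A|^{-\frac12}\tau^{-12}\sum_{\beta\in A}e\left(-\frac{\alpha\cdot\beta}{r}\right)Z_\beta(S;\tau).
\end{equation}
\end{thm}
\begin{proof}
The groups $I$, $A$ and $\Lambda_r/I^\perp\cong\mathrm{Hom}(I,\zz/r)$ are projective $\zz/r$-modules. So the filtration $I\subset I^\perp\subset\Lambda_r$ splits. Let $ad=r$. The $a$-torsion of $A$ is $dA$, and hence $Q(\alpha/a)$ is well defined modulo $d$.

By the splitting, $I^\perp\cap a\Lambda_r=aI^\perp$. So the coset $\alpha$ meets $a\Lambda_r$ if and only if $\alpha\in aA$, and in that case the intersection has $|aI|=d_p^h$ elements. Each of them is $aw'$ for some $w'\in I^\perp$, and $Q(w')\equiv Q(\alpha/a)$ modulo $d$. Summing (\ref{eqn_Zw}) over $w\in\alpha$ gives (\ref{eqn_closed}).

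The second formula is the usual descent of a vector valued modular form along an isotropic subgroup, as in \cite{Bruinier}. For $u\in\Lambda_r$, the sum $\sum_{w\in\alpha}e(-w\cdot u/r)$ vanishes unless $u\in I^\perp$. If $u\in I^\perp$ has class $\beta$, the sum is $|I|\,e(-\alpha\cdot\beta/r)$. So summing (\ref{eqn_S_complex}) over $w\in\alpha$ gives (\ref{eqn_S_p}), because $r^{-11}|I|=|A|^{-1/2}$.
\end{proof}

\subsection{The case of rank $p$}

Let $b$ be prime to $r$. Since $\Lambda_r$ is hyperbolic, $\sum_{w\in\Lambda_r}e(bQ(w)/r)=r^{11}$. In this sum the cosets of $I$ outside $I^\perp$ contribute zero. Hence
\begin{equation}\label{eqn_Gauss_finite}
\sum_{\alpha\in A}e\left(\frac{b\,Q(\alpha)}{r}\right)=r^{11}r_p^{-h}.
\end{equation}

\begin{cor}\label{cor_prime}
If $S$ has finite height $h$, then
$$Z(S,\PGL_p;\tau)=\frac1{p^2}G(p\tau)+p^{21-h}G\left(\frac\tau p\right)+p^{10}\sum_{b=1}^{p-1}G\left(\frac{\tau+b}{p}\right).$$
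\end{cor}
\begin{proof}
Sum (\ref{eqn_closed}) over $\alpha$ and multiply by $p$. The term $d=1$ occurs only for $\alpha=0$. For $d=p$ use $|A|=p^{22-2h}$ if $b=0$, and (\ref{eqn_Gauss_finite}) if $b\neq0$.
\end{proof}

For example, let $S$ be ordinary in characteristic $3$. The coefficient of $q^{-1/3}$ counts rigid $\PGL_3$-bundles. It is
$$3^{20}-3^{10}=3486725352=3\times1162241784,$$
and the moduli space consists of $1162241784$ points of length $3$. On a complex K3 surface it consists of $3^{21}-3^{10}=10460294154$ reduced points.

\section{S-duality for supersingular K3 surfaces}\label{sec_super}

Theorem \ref{thm_main} already covers supersingular surfaces in ranks prime to $p$, and there the partition functions are those of characteristic zero. We now take $p\mid r$.

\subsection{Fluxes and their Gauss sum}

Let $S$ be supersingular and $N=\NS(S)$, so that $A=N/rN^\vee$. For $x\in N^\vee$ we have $px\in N$. So $px^2$ is an integer, and it is even because $(px)^2$ is even. Hence $rx^2/2\in\zz$, and
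$$Q(L)=L^2/2\mod r$$
is a well defined nondegenerate quadratic form on $A$.

\begin{prop}\label{prop_fibres}
Let $\alpha\in A$ have order $r$, and let $H$ be generic for $\max(n,r)$. Then $\bM_\alpha(n)$ is smooth and proper over an affine line. Its fibres have Euler characteristic $c(n)$ if $n\equiv Q(\alpha)$ modulo $r$, and are empty otherwise.
\end{prop}
\begin{proof}
Every gerbe in the component $\alpha$ has order $r$. So smoothness and properness follow from Lemmas \ref{lem_stable} and \ref{lem_smooth}, and it suffices to consider one fibre. Take the gerbe $w$ defined by a line bundle $L$ of class $\alpha$. Its twisted sheaves of rank $r$ and trivial determinant are the ordinary sheaves of rank $r$ with $c_1=\pm L$. By Riemann-Roch they satisfy $n\equiv L^2/2$ modulo $r$.

By \cite{Bragg}, the triple $(S,H,w)$ has a lifting $(\sS,H,\widetilde w)$. By Lemma \ref{lem_inj}, $\widetilde w$ has order $r$ in $\Lambda_r$. Proposition \ref{prop_special} and Theorem \ref{thm_complex} give $\chi(M_w(m))=c(m)$ for all $m\leq\max(n,r)$ with $m\equiv Q(\widetilde w)$. Taking $0\leq m<r$ we get a nonempty moduli space, so $Q(\widetilde w)=Q(\alpha)$. Taking $m=n$ finishes the proof.
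\end{proof}

For any K3 surface let $\Gamma=\sum_{\alpha\in A}e(Q(\alpha)/r)$.

\begin{lem}\label{lem_Gauss}
If $S$ is supersingular and $p\mid r$, then $\Gamma=-r^{11}p^{-\sigma}$.
\end{lem}
\begin{proof}
Multiply the form on $N$ by $r$. The resulting even lattice has signature $(1,21)$, and its discriminant group is $N^\vee/rN$, of order $r^{22}p^{2\sigma}$. Milgram's formula \cite[Appendix 4]{MH} gives
$$\sum_{y\in N^\vee/rN}e\left(\frac{y^2}{2r}\right)=r^{11}p^{\sigma}e\left(\frac{1-21}{8}\right)=-r^{11}p^\sigma .$$
Replacing $y$ by $y+rx$ with $x\in N^\vee/N$ multiplies the summand by $e(x\cdot y)$. The sum of $e(x\cdot y)$ over $x$ is $p^{2\sigma}$ if $y\in N$, and zero otherwise. So the left hand side equals $p^{2\sigma}\Gamma$.
\end{proof}

\subsection{The weight required by S-duality}

In this subsection $S$ has arbitrary height.

\begin{defn}\label{defn_count}
A {\em count of twisted sheaves with weight $\mu\in\mathbb C$} is a collection of series
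$$Y_\alpha(\tau)=\sum_{\substack{n\geq-r^2\\ n\equiv Q(\alpha)\bmod r}}y_\alpha(n)\,q^{n/r},\qquad\alpha\in A,$$
convergent on the upper half plane, such that
\begin{enumerate}
\item $y_\alpha(n)=\mu\, c(n)/r$ whenever $\alpha$ has order $r$;
\item $y_0(-r^2)=r^{-3}$, and $y_\alpha(-r^2)=0$ for $\alpha\neq0$.
\end{enumerate}
\end{defn}

By Propositions \ref{prop_stable} and \ref{prop_fibres}, condition (1) says that a component of $\bH$ of order $r$ contributes $\mu$ times the invariant of one of its gerbes. By Lemma \ref{lem_stable}, the only semistable sheaf with $n=-r^2$ is $\sO_S^{\oplus r}$, and condition (2) gives it the same contribution as in characteristic zero. Nothing is assumed about the remaining coefficients.

\begin{thm}\label{thm_weight}
Let $p\mid r$, and let $(Y_\alpha)$ be a count of twisted sheaves with weight $\mu$. Suppose that for some constant $\kappa$ and all $\alpha\in A$,
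\begin{equation}\label{eqn_S_Y}
Y_\alpha\left(-\frac1\tau\right)=\kappa\,\tau^{-12}\sum_{\beta\in A}e\left(-\frac{\alpha\cdot\beta}{r}\right)Y_\beta(\tau).
\end{equation}
Then $\mu=r_p^h$ if $S$ has finite height, and $\mu=-p^\sigma$ if $S$ is supersingular.
\end{thm}
\begin{proof}
We first determine $\kappa$. Let $F$ be the matrix with entries $e(-\alpha\cdot\beta/r)$, and let $T$ be the diagonal matrix with entries $e(Q(\alpha)/r)$. Completing the square gives
$$(FTF)_{\alpha\beta}=\Gamma\cdot e\left(-\frac{Q(\alpha+\beta)}{r}\right)=\Gamma\cdot(T^{-1}FT^{-1})_{\alpha\beta}.$$
Hence $(FT)^3=\Gamma F^2$. The vector $Y=(Y_\alpha)$ is not identically zero, and satisfies
$$Y(\tau+1)=TY(\tau),\qquad Y(-1/\tau)=\kappa\tau^{-12}FY(\tau).$$
The transformations $\tau\mapsto-1/\tau$ and $\tau\mapsto-1/(\tau+1)$ have orders two and three, and the weight $-12$ is even. Therefore
$$Y=\kappa^2F^2Y,\qquad Y=\kappa^3(FT)^3Y=\kappa^3\Gamma F^2Y .$$
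It follows that $\kappa=1/\Gamma$.

Next fix $\alpha$ of order $r$, and let $\tau\to i\infty$ along the imaginary axis in (\ref{eqn_S_Y}). By condition (2), the right hand side is asymptotic to $\kappa r^{-3}\tau^{-12}q^{-r}$. By condition (1), the left hand side is
$$\frac{\mu}{r^2}\sum_{b=0}^{r-1}e\left(-\frac{b\,Q(\alpha)}{r}\right)G\left(\frac{b\tau-1}{r\tau}\right).$$
Up to left multiplication by $\SL_2(\zz)$, the matrix $\left(\begin{smallmatrix}b&-1\\r&0\end{smallmatrix}\right)$ equals $\left(\begin{smallmatrix}a&b'\\0&d\end{smallmatrix}\right)$ with $a=\gcd(b,r)$ and $d=r/a$. So
$$G\left(\frac{b\tau-1}{r\tau}\right)=(a\tau)^{-12}G\left(\frac{a\tau+b'}{d}\right)=O\big(|\tau|^{-12}|q|^{-a^2/r}\big).$$
Only $b=0$ contributes to the order $q^{-r}$, and its term is $\mu r^{-14}\tau^{-12}G(r\tau)$. Comparing the two sides gives
$$\mu=\kappa r^{11}=r^{11}/\Gamma .$$
The theorem now follows from (\ref{eqn_Gauss_finite}) and Lemma \ref{lem_Gauss}.
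\end{proof}

\begin{cor}
Let $S$ be supersingular and $p\mid r$. If $\sO_S^{\oplus r}$ is given any positive contribution, and the components of $\bH$ of order $r$ any common positive weight, then S-duality fails. This is so whatever the remaining coefficients are.
\end{cor}
\begin{proof}
After multiplying all the series by a positive constant, we have a count of twisted sheaves with weight $\mu>0$. This contradicts Theorem \ref{thm_weight}.
\end{proof}

\begin{rmk}
The weight $-p^\sigma$ is the Gauss sum of the discriminant form on $N^\vee/N$. We do not know a virtual count of a line of gerbes which produces it.
\end{rmk}

\end{document}
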